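\documentclass[12pt]{report}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{corollary}{Corollary}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\newtheorem*{problem}{Shifted Convolution Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[chapter]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\backslash}

\title{Sharp Bounds for Shifted Convolution Sums\\ of Siegel Cusp Forms}
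\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the correlations of Fourier coefficients of Siegel cusp forms.

We bound smooth shifted convolution sums for cusp forms of any degree $n\geq 2$, weight and level. For a sum over matrices of size $N$ and a shift of rank $r\geq1$, the trivial bound is improved by the factor $N^{-j(n+1-j)/2}\log N$, where $j=\min(\lceil r/2\rceil,\lfloor n/2\rfloor)$. In degree two this replaces the bound $N^{5/2+\ep}$ of Leung and Young by $N^2\log N$. We also obtain a power saving that is uniform in the shift.

We show that, in the class of all congruence subgroups, the estimate is best possible, including the logarithm. The only case left undecided is that of a nonsingular shift in odd degree. In degree two the exponent $2$ is already optimal for the full modular group. In particular, square-root cancellation fails in every degree $n\geq2$.
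\end{abstract}

\chapter{Introduction}

\section{Prologue}

A shifted convolution sum measures the correlation between the Fourier coefficients of an automorphic form and their translates. For $\GL_2$ such sums govern moments of $L$-functions, subconvex bounds and the distribution of mass. They can be treated by spectral theory, following Selberg \cite{Se}, or by the circle method, following Duke, Friedlander and Iwaniec \cite{DFI}. For a fixed shift and a smooth weight they exhibit square-root cancellation, apart from the effect of possible exceptional eigenvalues \cite{BH}.

Much less is known for two cusp forms on a group of higher rank. We shall determine the amount of cancellation for holomorphic cusp forms on the symplectic group. It depends on the rank of the shift, and in general it is smaller than the analogy with $\GL_2$ suggests.

\section{Siegel cusp forms}\label{forms}

Let $n\geq 2$. We denote by $\cS$ the space of real symmetric $n\times n$ matrices, by $\cC\subset\cS$ the positive definite cone, and we put
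\[\kappa=\dim\cS=\frac{n(n+1)}{2}.\]
Let $\Gamma$ be a congruence subgroup of $\Sp_{2n}(\ZZ)$. Its translations form a lattice $\cS_\Gamma\subset\cS$, whose dual under the trace form will be denoted by $\Lambda$. A holomorphic cusp form $F$ of integral weight $k$ for $\Gamma$ has an expansion
\[F(Z)=\sum_{T\in\Lambda\cap\cC}\lambda_F(T)(\det T)^{\frac{2k-n-1}{4}}e(\tr TZ),\qquad e(x)=e^{2\pi ix}.\]
Given cusp forms $F_1,F_2$, functions $W_1,W_2\in C_c^\infty(\cC)$ and a shift $H\in\Lambda$, we form the sum
\begin{equation}\label{D}
D(H;N)=\sum_{T\in\Lambda}\lambda_{F_1}(T+H)\,\bar\lambda_{F_2}(T)\,
W_1\left(\frac{T+H}{N}\right)\bar W_2\left(\frac{T}{N}\right).
\end{equation}
It has about $N^\kappa$ terms, which are bounded on average, so the trivial estimate is $D(H;N)\ll N^\kappa$.

\begin{problem}
Show that $D(H;N)\ll N^{\kappa-\delta}$ with some $\delta>0$ when $H\neq 0$, and find the best admissible $\delta$.
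\end{problem}

Sums of this type appear in the work of J\"a\"asaari, Lester and Saha \cite{JLS} on the mass of Saito--Kurokawa lifts of growing weight. They estimated the terms in absolute value under the generalized Riemann hypothesis, and they noted that the sums had not been treated even for a fixed form. The first result exhibiting cancellation came afterwards \cite[Theorem~1.1]{LY}.

\begin{theorem}[Leung--Young]\label{ThLY}
Let $F$ be a cusp form for $\Sp_4(\ZZ)$ and $H\neq 0$. Let $P_{H,N}$ be the Poincar\'e series formed from $e(\tr HX)\psi(NY)$, where $Z=X+iY$ and $\psi\in C_c^\infty(\cC)$. Then
\[\langle FP_{H,N},F\rangle\ll_{F,H,\psi,\ep}N^{5/2+\ep}.\]
\end{theorem}

The inner product unfolds to a shifted convolution sum of trivial size $N^3$, whose weight is a Laplace transform. The proof recasts the $\delta$-method in terms of Eisenstein series and relies on Kitaoka's bound for symplectic Kloosterman sums. The treatment of general weights is left open in \cite[Section~1.5]{LY}.

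\section{The rank of the shift}

In Chapter~\ref{upper} we shall save the factor $N^{\sigma_j}/\log N$ in (\ref{D}), where
\[\sigma_j=\frac{j(n+1-j)}{2}\]
and $j$ is about half the rank of $H$ (Theorem~\ref{Th1}). The exponent grows from $n/2$ for a shift of rank one to about $n^2/8$ for a nonsingular shift. In Chapter~\ref{lower} we shall prove matching lower bounds (Theorems~\ref{Th2} and \ref{Th3}).

The upper bound draws on three earlier ideas. First, prescribed weights can be produced by a choice of smooth vectors. This was done for $\GL_2$ by Blomer and Harcos \cite{BH}, see also Venkatesh \cite{Ve}. It turns (\ref{D}) into an integral over an expanding horosphere. Second, such integrals decay as fast as matrix coefficients do, a principle established by Edwards \cite{E1,E2}. Together with the uniform decay estimates of Howe, Li and Oh \cite{Ho,Li,Oh}, this already points to the saving $N^{n/2-\ep}$. Third, Howe \cite{Ho2,Ho} attached a rank to unitary representations of the symplectic group. He showed that automorphic forms of low rank have no Fourier coefficients of high rank, and that high rank forces fast decay. We shall carry out Howe's induction with a separate exponent for each coordinate of the split torus, since an $L^p$ bound loses too much in the direction we need.

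For the lower bounds we use that products of cusp forms are dense among all functions on the modular variety. It is then enough to exhibit one square-integrable function with a large Fourier coefficient. Indefinite theta series and Siegel's Eisenstein series supply such functions.

\chapter{Shifted convolution sums and rank}\label{upper}

\section{Overview}

We keep the notation of Section~\ref{forms}.

\begin{theorem}\label{Th1}
Let $H\in\Lambda$ have rank $r\geq 1$, and put $j=\min(\lceil r/2\rceil,\lfloor n/2\rfloor)$. Then for $N\geq 2$ we have
\[D(H;N)\ll\bigl(1+\|H\|\bigr)^{b}N^{\kappa-\sigma_j}\log N.\]
Here $b$ depends only on $n$, and the implied constant depends only on $\Gamma$, $F_1$, $F_2$, $W_1$ and $W_2$.
\end{theorem}

\begin{remark}\label{RemLY}
For $n=2$ the bound is $N^2\log N$, and it also holds for the inner product in Theorem~\ref{ThLY}. For even $n$ and nonsingular $H$ we have $\sigma_j=n(n+2)/8$.
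\end{remark}

A smaller saving is available with no dependence on the shift.

\begin{corollary}\label{Cor1}
There is a $\delta=\delta(n)>0$ such that $D(H;N)\ll N^{\kappa-\delta}$ uniformly for $H\neq 0$.
\end{corollary}

In Section~\ref{weights} we express $D(H;N)$ as a Fourier coefficient of a fixed automorphic function. We estimate such coefficients in Section~\ref{horo}, and we deduce the corollary in Section~\ref{uniform}. The necessary bounds for matrix coefficients are proved in Section~\ref{matrix}.

\section{Prescribing the weights}\label{weights}

Let $G=\Sp_{2n}(\RR)$, let $\mathfrak g$ be its Lie algebra, and let $K$ be the stabilizer of $iI$. We write
\[u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
m(A)=\begin{pmatrix}A&0\\0&A^{-t}\end{pmatrix},\qquad a(y)=m(\sqrt y\,I).\]
The elements $u(X)$, $X\in\cS$, form a group $U$. The elements $u(X)m(A)$ with $\det A>0$ form a group $P$, and $G=PK$. The set $\Gamma P$ is dense in $G$, because the expanding horospheres $\Gamma\bs\Gamma Ua(y)$ equidistribute as $y\to0$.

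For a vector $v$ in a unitary representation, $S_b(v)$ denotes the sum of the norms of its derivatives of order at most $b$, taken in a fixed basis of the Lie algebra. The right regular representation on $L^2(\Gamma\bs G)$ is denoted by $R$. For functions on $\Gamma\bs G$ we define $S_b^\infty$ in the same way with supremum norms. Translation by $g$ increases either norm by a factor $O(\|g\|^{2b})$. The letter $b$ stands for a large integer depending only on $n$, not necessarily the same at each occurrence.

A cusp form $F$ of weight $k$ lifts to a function $\phi_F$ on $\Gamma\bs G$, which is bounded together with all its derivatives. On $P$ it is given by
\begin{equation}\label{expansion}
u(X)m(A)\longmapsto(\det A)^{\frac{n+1}{2}}\sum_{T}\lambda_F(T)\,W(A^tTA)\,e(\tr TX),
\end{equation}
with $W$ equal to
\[W_0(S)=(\det S)^{\frac{2k-n-1}{4}}e^{-2\pi\tr S}.\]

\begin{lemma}\label{vector}
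For every $W\in C_c^\infty(\cC)$ there is a unique continuous function $\phi_{F,W}$ on $\Gamma\bs G$ that is given by (\ref{expansion}) on $P$. It is smooth. For $W$ supported in a fixed compact set, $S_b^\infty(\phi_{F,W})$ is bounded by a constant multiple of a $C^{b'}$-norm of $W$.
\end{lemma}

\begin{proof}
There is a Schwartz function $f$ on $\cS$ such that
\[\int_\cS f(X)e(\tr SX)\,dX=\frac{W(S)}{W_0(S)},\qquad S\in\cC.\]
Put $\phi_{F,W}=\int_\cS f(X)R(u(X))\phi_F\,dX$. The identity $m(A)u(X)=u(AXA^t)m(A)$ gives (\ref{expansion}), and
\[S_b^\infty(\phi_{F,W})\ll_F\int_\cS|f(X)|\bigl(1+\|X\|\bigr)^{2b}\,dX.\]
Uniqueness follows from the density of $\Gamma P$.
\end{proof}

Uniqueness also shows that
\begin{equation}\label{action}
R\bigl(u(X)m(A)\bigr)\phi_{F,W}=\phi_{F,W'},\qquad
W'(S)=(\det A)^{\frac{n+1}{2}}e(\tr SX)W(A^tSA).
\end{equation}

For a continuous function $\Phi$ on $\Gamma\bs G$ we put
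\[\Phi_H(y)=\int_{\cS/\cS_\Gamma}\Phi\bigl(u(X)a(y)\bigr)e(-\tr HX)\,dX,\]
where the torus has measure one. Multiplying two expansions (\ref{expansion}), we obtain
\begin{equation}\label{key}
D(H;N)=N^\kappa\,\Phi_H(1/N),\qquad\Phi=\phi_{F_1,W_1}\bar\phi_{F_2,W_2}.
\end{equation}
Note that $\Phi$ depends neither on $H$ nor on $N$.

\section{Expanding horospheres}\label{horo}

Let $G_n$ be the metaplectic double cover of $G$. For $d<n$ we regard $G_d$ as a subgroup of $G_n$ in the standard way, and we denote its two oscillator representations by $\omega_\pm$. The group $U$ lifts to $G_n$, and its characters $u(X)\mapsto e(\tr SX)$ are parametrized by $S\in\cS$. Thus a unitary representation $\pi$ of $G_n$ determines a projection-valued measure on $\cS$. We say that $\pi$ has \emph{rank at least $r$} if this measure is carried by the matrices of rank at least $r$. We need the following facts from \cite[Section~2]{Ho}.

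\begin{theorem}[Howe]\label{ThHowe}
Let $\pi$ be a unitary representation of $G_n$.
\begin{itemize}
\item[(1)] For each $r$, the spectral subspace belonging to the matrices of rank $r$ is $G_n$-invariant. For $r=0$ it consists of the $G_n$-fixed vectors.
\item[(2)] If $n\geq 2$ and $\pi$ has rank at least $r\geq 1$, then
\[\pi|_{G_{n-1}}\cong(\omega_+\otimes\pi_+)\oplus(\omega_-\otimes\pi_-),\]
where $\pi_\pm$ are unitary representations of $G_{n-1}$, possibly zero, of rank at least $r-1$.
\end{itemize}
\end{theorem}

Part (2) comes from the Stone--von Neumann theorem for the Heisenberg group normalized by $G_{n-1}$. In the Schr\"odinger model with central parameter $c\neq0$, the spectrum of $U$ consists of the matrices
$\left(\begin{smallmatrix}c&cx^t\\cx&cxx^t+S\end{smallmatrix}\right)$
with $S$ in the spectrum of $\pi_\pm$. Their rank exceeds that of $S$ by one.

\begin{proposition}\label{decay}
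Let $1\leq j\leq n/2$, and let $\pi$ be a unitary representation of $G$ of rank at least $2j-1$. For vectors $v,w$ of class $C^b$ we have
\begin{align}
\langle\pi(a(y))v,w\rangle&\ll y^{\sigma_j}\log(2/y)\,S_b(v)S_b(w),&&0<y\leq 1,\label{dec1}\\
\langle\pi(g)v,w\rangle&\ll\|g\|^{-1/2}S_b(v)S_b(w),&&g\in G.\label{dec2}
\end{align}
The implied constants depend only on $n$.
\end{proposition}

The proof is deferred to Section~\ref{matrix}. Here we draw the consequence for Fourier coefficients. The passage from matrix coefficients to horospheres is an instance of Edwards' principle \cite{E1,E2}. We give a direct argument, because formula (\ref{thick}) will be needed again.

\begin{proposition}\label{fourier}
Let $H\in\Lambda$ have rank $r\geq0$. Suppose that $1\leq j\leq n/2$ and $2j-1\leq\max(r,1)$. If $\Phi\in L^2(\Gamma\bs G)$ is a smooth vector of mean zero, then
\[\Phi_H(y)\ll_\Gamma\bigl(1+\|H\|\bigr)^b\,y^{\sigma_j}\log(2/y)\,S_b(\Phi),\qquad 0<y\leq1.\]
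For $H\neq0$ the condition on the mean can be omitted.
\end{proposition}

\begin{proof}
The last sentence is clear, as constants do not contribute to $\Phi_H$ for $H\neq0$. By Theorem~\ref{ThHowe}, the functions of mean zero decompose into invariant subspaces $\cV\oplus\cV'$, where $\cV$ has rank at least $2j-1$, and $\cV'$ belongs to the smaller ranks. The two projections do not increase $S_b$.

We claim that $\cV'$ does not contribute. If $j=1$, then $\cV'=0$. If $j>1$, there is a minor $q$ of size $2j-1$, regarded as a polynomial on $\cS$, with $q(H)\neq0$. Let $E_q$ be the invariant differential operator on $U$ with symbol $q$. It annihilates every smooth $\Phi\in\cV'$, while $a(y)u(X)=u(yX)a(y)$ gives
\[(E_q\Phi)_H(y)=q(yH)\,\Phi_H(y).\]
This proves the claim, and we may assume that $\Phi\in\cV$.

Let $P^-$ be the transpose of $P$, with Lie algebra $\mathfrak p^-$ and right Haar measure $dp$. There are finitely many $E_i\in\cU(\mathfrak p^-)$ and $f_i\in C_c^b(P^-)$ such that
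\[\psi(1)=\sum_i\int_{P^-}(E_i\psi)(p)f_i(p)\,dp,\qquad\psi\in C^\infty(P^-).\]
Indeed, on the real line the Dirac measure differs by a test function from the derivative of order $b+2$ of a smooth truncation of $\max(x,0)^{b+1}/(b+1)!$. The general case follows by taking products in a coordinate chart. We apply the formula to $\psi(p)=\Phi(u(X)pa(y))$, and obtain
\[\Phi\bigl(u(X)a(y)\bigr)=\sum_i\int_{P^-}\bigl((\Ad(a(y))^{-1}E_i)\Phi\bigr)\bigl(u(X)pa(y)\bigr)f_i(p)\,dp.\]
The eigenvalues of $\Ad(a(y))^{-1}$ on $\mathfrak p^-$ are $1$ and $y$, so $\Ad(a(y))^{-1}E_i$ is a polynomial in $y$.

Choose $\chi\in C_c^\infty(\cS)$ whose translates under $\cS_\Gamma$ add up to $1$, and integrate the last identity against $\chi(X)e(-\tr HX)$. The map $(X,p)\mapsto u(X)p$ is a diffeomorphism onto an open subset of $G$, and it carries $dX\,dp$ to a Haar measure. After expanding the polynomials and renumbering, we arrive at a finite sum
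\begin{equation}\label{thick}
\Phi_H(y)=\sum_i y^{e_i}\bigl\langle R(a(y))E_i\Phi,\Psi_i\bigr\rangle,\qquad e_i\in\ZZ_{\geq0}.
\end{equation}
Up to a constant, $\Psi_i$ is the $\Gamma$-periodization of the compactly supported function $u(X)p\mapsto\chi(X)e(\tr HX)\bar f_i(p)$. In particular,
\[S_b(\Psi_i)\ll_\Gamma\bigl(1+\|H\|\bigr)^b.\]
Formula (\ref{thick}) holds for every smooth vector $\Phi$. For $\Phi\in\cV$ we may replace $\Psi_i$ by its projection to $\cV$, and (\ref{dec1}) completes the proof.
\end{proof}

Theorem~\ref{Th1} follows from (\ref{key}) and Proposition~\ref{fourier}. As for Remark~\ref{RemLY}, the inner product in Theorem~\ref{ThLY} unfolds to a constant multiple of
\[N^3\int_\cC\bigl(R(m(Y^{1/2}))|\phi_F|^2\bigr)_{-H}(1/N)\,\psi(Y)\frac{dY}{(\det Y)^3},\]
and the proposition applies uniformly on the support of $\psi$.

\section{Uniformity in the shift}\label{uniform}

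We prove Corollary~\ref{Cor1} by an averaging device of Venkatesh \cite{Ve}. Let $\Phi$ be the function in (\ref{key}) minus its mean, and let $y=1/N$. For $M\geq1$ put
\[\Phi^*=\frac1M\int_0^M e(-xy\tr H)\,R(u(xI))\Phi\,dx.\]
Then $\Phi^*_H(y)=\Phi_H(y)$. By (\ref{dec2}) we have $\|\Phi^*\|^2\ll M^{-1/2}$, and clearly $S_b(|\Phi^*|^2)\ll M^{4b}$. We apply Cauchy's inequality on the torus, and then Proposition~\ref{fourier} with the zero shift to $|\Phi^*|^2$ minus its mean. This gives
\[|\Phi_H(y)|^2\leq\bigl(|\Phi^*|^2\bigr)_0(y)\ll M^{-1/2}+M^{4b}y^{1/2},\]
uniformly in $H$. It remains to take for $M$ a small power of $N$.\qed

\section{Bounds for matrix coefficients}\label{matrix}

In this section we prove Proposition~\ref{decay}. Let $K_d$ be the standard maximal compact subgroup of $G_d$. Every element of $G_d$ lies in $K_da_tK_d$, where $a_t$ is the canonical lift of $m(\diag(e^{t_1},\dots,e^{t_d}))$ and $0\leq t_1\leq\dots\leq t_d$. We call such vectors $t$ \emph{dominant}. The positive roots are $2t_i$ and $t_l\pm t_i$ $(i<l)$, and their half sum is $\rho=(1,2,\dots,d)$.

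For dominant $\nu$, let $\varphi_\nu$ be the positive spherical function with parameter $\nu$. The map $f\mapsto\int f\varphi_\nu$ is multiplicative on the convolution algebra of bi-$K_d$-invariant functions. Narayanan, Pasquale and Pusti \cite{NPP} (see also \cite[Theorem~2.5]{Co}) proved that for dominant $t$,
\begin{equation}\label{spherical}
\varphi_\nu(a_t)\asymp_\nu e^{(\nu-\rho)\cdot t}\prod_{\beta}\bigl(1+\beta(t)\bigr),
\end{equation}
where $\beta$ runs through the positive roots orthogonal to $\nu$.

\begin{definition}
A unitary representation $\pi$ of $G_d$ has \emph{decay} $\alpha\in\RR^d$ if a dense subspace is spanned by vectors $v$ such that, for every $\ep>0$,
\[\langle\pi(ka_tk')v,v\rangle\ll_{v,\ep}e^{-\alpha\cdot t+\ep t_d},\qquad k,k'\in K_d,\quad t\text{ dominant}.\]
\end{definition}

This property is preserved by direct sums and by decreasing the coordinates of $\alpha$. Decays add up in a tensor product. The oscillator representations have decay $(\frac12,\dots,\frac12)$, because $a_t$ acts by a unitary dilation, so that Schwartz functions satisfy
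\[|\langle\omega_\pm(a_t)f,f'\rangle|\leq e^{-(t_1+\dots+t_d)/2}\|f\|_1\|f'\|_\infty.\]

The next lemma is a form of the principle of Cowling, Haagerup and Howe \cite{CHH}, as extended by Cowling \cite{Co}. We include the short proof. For an irreducible representation $\tau$ of $K_d$, let $\Pi_\tau$ be the projection to the $\tau$-isotypic subspace.

\begin{lemma}\label{chh}
Suppose that $\pi$ has decay $\alpha$ and that $\nu=\rho-\alpha$ is dominant. Then
\begin{equation}\label{types}
\|\Pi_{\tau'}\pi(g)\Pi_\tau\|\leq(\dim\tau\dim\tau')^2\varphi_\nu(g).
\end{equation}
Consequently $\langle\pi(g)v,w\rangle\ll_d\varphi_\nu(g)S_b(v)S_b(w)$.
\end{lemma}

\begin{proof}
For $f\in C_c(G_d)$, let $f^\sharp(g)$ be the maximum of $|f|$ on $K_dgK_d$. This double coset contains $g^{-1}$, so $f^\sharp$ also majorizes the adjoint of $f$. If $v$ is as in the definition, then (\ref{spherical}) gives $\langle\pi(g)v,v\rangle\ll_{v,\ep}\varphi_{\nu+\ep\rho}(g)$. Hence for all $h\geq1$,
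\[\bigl\langle(\pi(f)^*\pi(f))^hv,v\bigr\rangle\ll_{v,\ep}\int(f^\sharp)^{*2h}\varphi_{\nu+\ep\rho}
=\left(\int f^\sharp\varphi_{\nu+\ep\rho}\right)^{2h}.\]
These vectors span a dense subspace, so the spectral theorem yields $\|\pi(f)\|\leq\int f^\sharp\varphi_{\nu+\ep\rho}$. We may let $\ep\to0$.

The projection $\Pi_\tau$ is integration over $K_d$ against a function $e_\tau$ with $|e_\tau|\leq(\dim\tau)^2$. Taking $f=e_{\tau'}*f_0*e_\tau$, where $f_0\geq0$ tends to the Dirac measure at $g$, we obtain (\ref{types}). The last assertion follows by summing over $\tau$ and $\tau'$, with the help of the Laplacian of $K_d$.
\end{proof}

For $0\leq\ell\leq n$, let us say that a unitary representation of $G_n$ is of \emph{type} $\ell$ if it has rank at least $\ell-1$ and the nontrivial element in the kernel of $G_n\to G$ acts by $(-1)^\ell$.

\begin{lemma}\label{induction}
Let $n\geq1$. A representation $\pi$ of $G_n$ of type $\ell$ has decay $\alpha$, where
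\[\alpha_i=\min\bigl(\lceil i/2\rceil,\ell/2\bigr),\qquad 1\leq i\leq n.\]
\end{lemma}

\begin{proof}
There is nothing to prove for $\ell=0$. Let $n=\ell=1$. The irreducible genuine unitary representations of $G_1$ are tempered, or belong to a complementary series with parameter $0<\nu<\frac12$, or are the even parts of $\omega_\pm$ (see \cite{Pu}). All of them have decay $\frac12$. Lemma~\ref{chh} makes this uniform, so it persists for direct integrals.

Now let $n\geq2$ and $\ell\geq1$, and assume the lemma in smaller degrees. We claim that for $1\leq d\leq\lceil n/2\rceil$,
\begin{equation}\label{half}
\pi|_{G_d}\ \text{ has decay }\ \bigl(\min(i,\ell/2)\bigr)_{1\leq i\leq d}.
\end{equation}
A representation of positive type has no fixed vectors, so it has rank at least one. Therefore Theorem~\ref{ThHowe}(2) applies to $\pi$. As $\omega_\pm$ are genuine, the representations $\pi_\pm$ are of type $\ell-1$. We repeat this step $s=\min(\ell,n-d)$ times. An oscillator representation restricts to a multiple of an oscillator representation of $G_d$. Hence $\pi|_{G_d}$ is a direct sum of representations
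\[\underbrace{\omega_\pm\otimes\dots\otimes\omega_\pm}_{s}\otimes\,\pi'|_{G_d},\]
where $\pi'$ is a representation of $G_{n-s}$ of type $\ell-s$.

If $s=\ell$, the oscillator factors give decay $\ell/2$ in every coordinate, and (\ref{half}) follows. Otherwise $s=n-d$, and the induction hypothesis for $\pi'$ gives the decay
\[\min\left(\left\lceil\frac i2\right\rceil+\frac{n-d}{2},\ \frac\ell2\right),\qquad 1\leq i\leq d.\]
For $i\leq n-d$ the first entry is at least $i$. The only other possibility is $i=d=(n+1)/2$, and then the first entry is at least $n/2\geq\ell/2$. This proves (\ref{half}).

Consider the commuting subgroups of $G_n$ that belong to the odd and to the even coordinates. They are conjugate to $G_{\lceil n/2\rceil}$ and $G_{\lfloor n/2\rfloor}$. The vector with coordinates $i-\min(i,\ell/2)$ is dominant, so (\ref{types}) holds for each subgroup, with spherical functions that we denote by $\varphi'$ and $\varphi''$. Factor $a_t=a'a''$ accordingly. Between two isotypic subspaces for the product of the two compact groups, $\pi(a_t)$ is a product of two operators of the form estimated in (\ref{types}). Summing over the isotypic components, we get
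\[\langle\pi(ka_tk')v,v\rangle\ll\varphi'(a')\varphi''(a'')S_b(v)^2\]
for smooth $v$, uniformly for $k,k'\in K_n$. If $t$ is dominant, so are its odd and even parts, and $t_i$ occupies position $\lceil i/2\rceil$ in its part. The lemma now follows from (\ref{half}) and (\ref{spherical}).
\end{proof}

The representation in Proposition~\ref{decay} is of type $2j$. By Lemmata~\ref{chh} and \ref{induction}, its matrix coefficients are $O(\varphi_\nu(g)S_b(v)S_b(w))$, where
\[\alpha_i=\min\bigl(\lceil i/2\rceil,j\bigr),\qquad\nu_i=i-\alpha_i=\max\bigl(\lfloor i/2\rfloor,i-j\bigr).\]
Note that $\nu$ is dominant. Since $\alpha_n\geq1$ and $\|a_t\|\asymp e^{t_n}$, we obtain (\ref{dec2}) from (\ref{spherical}).

For $g=a(y)$, all the $t_i$ equal $\frac12\log(1/y)$, so the roots $t_l-t_i$ vanish. As $\nu_1=0<\nu_2$, the only other positive root orthogonal to $\nu$ is $2t_1$. Finally,
\[\alpha_1+\dots+\alpha_n=j(j+1)+(n-2j)j=2\sigma_j.\]
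Thus $\varphi_\nu(a(y))\asymp y^{\sigma_j}\log(2/y)$, which gives (\ref{dec1}). The proof of Proposition~\ref{decay}, and with it that of Theorem~\ref{Th1}, is finished.\qed

\chapter{The limits of cancellation}\label{lower}

\section{Overview}

We shall show that Theorem~\ref{Th1} gives the true order of magnitude. In both statements below, $D(H;N)$ is formed with $F_1=F_2=F$ and $W_1=W_2=W$.

\begin{theorem}\label{Th2}
Let $1\leq j\leq n/2$ and $r\in\{2j-1,2j\}$. There exist a congruence subgroup $\Gamma$, a cusp form $F$ for $\Gamma$, a function $W\in C_c^\infty(\cC)$ and a shift $H$ of rank $r$ such that
\[\limsup_{N\to\infty}\frac{|D(H;N)|}{N^{\kappa-\sigma_j}\log N}>0.\]
For $j\geq2$ one can take $\Gamma=\Sp_{2n}(\ZZ)$.
\end{theorem}

For $j=1$ the construction needs a nontrivial level. A separate argument covers the group considered by Leung and Young.

\begin{theorem}\label{Th3}
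Let $\Gamma=\Sp_4(\ZZ)$. There exist a cusp form $F$ and a function $W\in C_c^\infty(\cC)$ such that
\[\limsup_{N\to\infty}N^{-2}|D(I;N)|>0.\]
\end{theorem}

\begin{remark}
We always have $\sigma_j<\kappa/2$, so square-root cancellation fails in every degree $n\geq2$. We do not decide whether Theorem~\ref{Th1} is sharp when $r=n$ is odd, nor whether the logarithm is needed for $\Sp_4(\ZZ)$. The theorems also allow particular forms or shifts to have more cancellation.
\end{remark}

Section~\ref{transfer} reduces both theorems to the construction of a single square-integrable function. The constructions are given in Sections~\ref{theta} and \ref{eisenstein}. The second one requires a refinement of (\ref{dec1}), which is proved in Section~\ref{ode}.

\section{Products of cusp forms}\label{transfer}

\begin{lemma}\label{dense}
Let $L$ be a linear functional on the smooth vectors of $L^2(\Gamma\bs G)$ with $L(\Phi)\ll S_b(\Phi)$. If $L(\Theta)\neq0$ for some $K$-invariant $\Theta$, then $L(|\phi_{F,W}|^2)\neq0$ for some cusp form $F$ and some $W\in C_c^\infty(\cC)$.
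\end{lemma}

\begin{proof}
Choose $f\in C_c^\infty(G)$, close to the Dirac measure, with $L(R(f)\Theta)\neq0$. The functional $\Phi\mapsto L(R(f)\Phi)$ is bounded on $L^2(\Gamma\bs G)$.

Consider the products $\phi_F\bar\phi_{F'}$, where $F$ and $F'$ are cusp forms of a common weight $k\geq2b+n$. They span a subalgebra of $C_0(\Gamma\bs G/K)$ that is closed under conjugation. Given two inequivalent points, there is a cusp form that vanishes at the first and not at the second \cite{BB}. By the Stone--Weierstrass theorem the algebra is dense, and so it is also dense in $L^2(\Gamma\bs G/K)$. Using polarization, we find an $F$ of weight $k\geq2b+n$ with
\[0\neq L\bigl(R(f)|\phi_F|^2\bigr)=\int_Gf(g)\,L\bigl(R(g)|\phi_F|^2\bigr)\,dg.\]
Since $|\phi_F|^2$ is $K$-invariant, we have $L(|R(g)\phi_F|^2)\neq0$ for some $g\in P$. In view of (\ref{action}), it remains to approximate $\phi_F$ by functions $\phi_{F,W}$ in the norm $S_b^\infty$.

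Let $dA$ be a Haar measure on $\GL_n^+(\RR)$. Take $V\in C_c^\infty(\cC)$ such that $\int V(A^{-t}SA^{-1})\,dA=1$ for one, and hence for every, $S\in\cC$. Put
\[W_A(S)=V(A^{-t}SA^{-1})W_0(S),\qquad V_A(S)=V(S)W_0(A^tSA).\]
Then $W_0=\int W_A\,dA$, and (\ref{action}) gives
\[\phi_{F,W_A}=(\det A)^{\frac{n+1}{2}}R\bigl(m(A)^{-1}\bigr)\phi_{F,V_A}.\]
The functions $V_A$ have a fixed compact support. Each of their derivatives is $O\bigl((\det A)^{k-(n+1)/2}e^{-c\|A\|^2}\bigr)$ with some $c>0$. By Lemma~\ref{vector},
\[S_b^\infty(\phi_{F,W_A})\ll(\det A)^k\bigl(\|A\|+\|A^{-1}\|\bigr)^{2b}e^{-c\|A\|^2}.\]
We have $\|A^{-1}\|\ll\|A\|^{n-1}/\det A$, and $dA$ is a multiple of $(\det A)^{-n}$ times Lebesgue measure. As $k\geq2b+n$, the integral $\int\phi_{F,W_A}\,dA$ converges in $S_b^\infty$. It agrees with $\phi_F$ on $P$, and therefore everywhere. Restricting $A$ to a large compact set gives the required approximation.
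\end{proof}

In what follows, $\operatorname{Lim}$ denotes the limit along a fixed ultrafilter on $(0,1)$ that converges to $0$.

\section{Indefinite theta series}\label{theta}

We prove Theorem~\ref{Th2}. We choose an even symmetric matrix $Q$ of signature $(j,j)$, namely
\[Q=\begin{pmatrix}2&1\\1&-2\end{pmatrix}\quad\text{if }j=1,\qquad
Q=\begin{pmatrix}0&I_j\\I_j&0\end{pmatrix}\quad\text{if }j\geq2.\]
For large $M$, its integral orthogonal group satisfies
\begin{equation}\label{count}
\#\{\gamma\in \mathrm O_Q(\ZZ):\|\gamma\|\leq M\}\gg M^{j(j-1)}\log M.
\end{equation}
For $j=1$ we count the powers of an automorph of infinite order. For $j=2$ the quadratic form is the determinant on $2\times2$ matrices. We then count the pairs $\gamma_1,\gamma_2\in\SL_2(\ZZ)$ with $\|\gamma_1\|\|\gamma_2\|\ll M$, using that $\SL_2(\ZZ)$ has $\asymp x^2$ elements of norm at most $x$.

For $j\geq3$ the Lie algebra $\mathfrak{so}(j,j)$ is simple, and the number of lattice points in a norm ball is asymptotic to a multiple of its volume \cite{DRS,Ma}. In Cartan coordinates $t_1\geq\dots\geq t_{j-1}\geq|t_j|$ the norm is $\asymp e^{t_1}$, and away from the walls the Haar density is $\asymp\exp\bigl(2\sum_i(j-i)t_i\bigr)$. The region where $t_i=\log M+O(1)$ for $i<j$ and $|t_j|\leq\frac12\log M$ gives (\ref{count}).

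Let $Q^+$ be a majorant of $Q$, and write $Q[x]=x^tQx$. Siegel's theta series
\[\Theta(X+iY)=(\det Y)^{j/2}\sum_{x\in\ZZ^{2j\times n}}e\bigl(\tfrac12\tr Q[x]X\bigr)\,e^{-\pi\tr Q^+[x]Y}\]
has weight zero. It is invariant under a congruence subgroup $\Gamma$, and under $\Sp_{2n}(\ZZ)$ when $Q$ is unimodular. We regard it as a $K$-invariant function on $\Gamma\bs G$.

The derivatives of $\Theta$, and their translates by $\Sp_{2n}(\ZZ)$, are theta series attached to other Schwartz functions and lattice cosets. On a Siegel set they are therefore $O((\det Y)^{j/2})$. In terms of the diagonal entries of a reduced $Y$, their square integrals are majorized by
\[\int_{1\ll y_1\leq\dots\leq y_n}\ \prod_{i=1}^n y_i^{\,j-i}\,\frac{dy_i}{y_i}.\]
This converges, because $j<(n+1)/2$ implies $\sum_{i\geq l}(j-i)<0$ for each $l$. Hence $\Theta$ is a smooth vector of $L^2(\Gamma\bs G)$.

Choose $x_0\in\ZZ^{2j\times n}$ whose first $r$ columns span a nondegenerate subspace of dimension $r$, and whose other columns vanish. Then $H=\frac12Q[x_0]$ lies in $\Lambda$ and has rank $r$. As $r\geq2j-1$, the stabilizer of $x_0$ in $\mathrm O_Q(\ZZ)$ has order at most $2$. All the terms of
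\[\Theta_H(y)=y^{nj/2}\sum_{Q[x]=2H}e^{-\pi y\tr Q^+[x]}\]
are positive. We keep only $x=\gamma x_0$ with $\|\gamma\|\leq y^{-1/2}$. For small $y$, (\ref{count}) yields
\[\Theta_H(y)\gg y^{\frac{nj}{2}-\frac{j(j-1)}{2}}\log(2/y)=y^{\sigma_j}\log(2/y).\]

By Proposition~\ref{fourier}, the functional
\[L(\Phi)=\operatorname{Lim}\frac{\Phi_H(y)}{y^{\sigma_j}\log(2/y)}\]
satisfies $L(\Phi)\ll S_b(\Phi)$, and we have seen that $L(\Theta)>0$. Theorem~\ref{Th2} follows from Lemma~\ref{dense} and (\ref{key}).\qed

\section{The full modular group of degree two}\label{eisenstein}

From now on $n=2$ and $\Gamma=\Sp_4(\ZZ)$. An infinitesimal character of $G$ is a pair $\nu=(\nu_1,\nu_2)$ of complex numbers, up to order and signs. The trivial representation has $\nu=(1,2)$. The next lemma shows that the logarithm in (\ref{dec1}) is caused by the single point $(0,1)$.

\begin{lemma}\label{nolog}
Let $\pi$ be a nontrivial irreducible unitary representation of $G$ with infinitesimal character $\nu$. Let $v,w$ be of class $C^b$, and let $0<y\leq1$.
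\begin{itemize}
\item[(1)] If every representative of $\nu$ has distance at least $\eta>0$ from $(0,1)$, then
\[\langle\pi(a(y))v,w\rangle\ll_\eta y\,S_b(v)S_b(w).\]
\item[(2)] If $\nu=(0,1)$, there is a sesquilinear form $c(v,w)\ll S_b(v)S_b(w)$ such that
\[\langle\pi(a(y))v,w\rangle=c(v,w)\,y\log(1/y)+O\bigl(y\,S_b(v)S_b(w)\bigr).\]
\end{itemize}
\end{lemma}

We prove this in the next section, and continue with its global consequence.

\begin{lemma}\label{global}
There is a linear functional $c(\Phi)\ll S_b(\Phi)$ on the smooth vectors of $L^2(\Gamma\bs G)$ such that
\[\Phi_I(y)=c(\Phi)\,y\log(1/y)+O\bigl(y\,S_b(\Phi)\bigr),\qquad 0<y\leq1.\]
\end{lemma}

\begin{proof}
We determine the spectrum near $(0,1)$ from Langlands' decomposition \cite{La}. An irreducible representation with bounded infinitesimal character contains one of finitely many $K$-types \cite{Vo}. For each $K$-type, the Casimir eigenvalues in the discrete spectrum have finite multiplicity and do not accumulate. So only finitely many discrete constituents have $\nu$ in a given bounded set.

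The continuous spectrum attached to the Borel or the Siegel parabolic subgroup has $|\Re\nu_1|=|\Re\nu_2|$. For the Klingen parabolic subgroup we have $\nu=(it,s)$, where $t$ is real and $s$ is the parameter of a discrete constituent of $L^2(\SL_2(\ZZ)\bs\SL_2(\RR))$. For a cusp form, $s$ is imaginary or $|s|\geq11$. For the constants, $s=1$.

Therefore, if $\eta$ is small, the spectrum within distance $\eta$ of $(0,1)$ has two parts. The first consists of finitely many representations with $\nu=(0,1)$. The second is spanned by wave packets of the Eisenstein series obtained by analytic continuation from
\[\sum_{\xi\in\ZZ^4\text{ primitive}}h(\xi g),\]
where $h$ is a smooth homogeneous function of a nonzero row vector.

The second part does not contribute to $\Phi_I(y)$. To see this, write $\xi=(\xi_1,\xi_2)$ with $\xi_i\in\ZZ^2$, so that $\xi u(X)=(\xi_1,\xi_1X+\xi_2)$. Let $g=u(X)a(y)$, and collect the terms with a given $\xi_1$. Their sum is periodic in $X$. It is also invariant under $X\mapsto X+x\,z^tz$ for all real $x$, where $z\neq0$ is a row vector orthogonal to $\xi_1$. As $\tr(z^tz)\neq0$, its Fourier coefficient at $I$ vanishes. The vanishing persists under analytic continuation, and it extends from wave packets to smooth vectors by continuity.

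We remove this part and the constants from $\Phi$, and apply (\ref{thick}) to what remains. For the constituents with $\nu=(0,1)$ we use Lemma~\ref{nolog}(2). For all others we use Lemma~\ref{nolog}(1), followed by Cauchy's inequality in the direct integral.
\end{proof}

It follows that
\[L(\Phi)=\operatorname{Lim}\bigl(y^{-1}\Phi_I(y)-c(\Phi)\log(1/y)\bigr)\]
satisfies $L(\Phi)\ll S_b(\Phi)$. We test this functional on Siegel's Eisenstein series
\[\cE(Z,s)=\sum_{\gamma}(\det\Im\gamma Z)^s,\]
where $\gamma$ runs through the cosets of the Siegel parabolic subgroup of $\Gamma$. Its unitary axis is $\Re s=\frac34$. By Kaufhold \cite{Ka} (see also \cite{Sh}), for $\Re s>\frac12$ we have
\[\cE_I(y,s)=B(s)\,y^{2s}\int_\cC\det\bigl(V(V+I)\bigr)^{s-\frac32}e^{-2\pi y\tr(2V+I)}\,dV.\]
Here $B(s)$ is a product of exponential and gamma factors with a singular series. It is meromorphic and not identically zero.

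We pass to the eigenvalues $x/y>v>0$ of $V$. Apart from a positive constant, $y^{-1}\cE_I(y,s)$ becomes
\[B(s)\iint\limits_{0<v<x/y}\bigl(x(x+y)\bigr)^{s-\frac32}\bigl(v(v+1)\bigr)^{s-\frac32}(x-yv)\,e^{-4\pi(x+yv+y)}\,dx\,dv.\]
For $\Re s=\frac34$ the integrand is dominated by the integrable function $x^{-1/2}e^{-4\pi x}(v(v+1))^{-3/4}$. As $y\to0$, the expression therefore tends to
\[B(s)\,(4\pi)^{1-2s}\,\Gamma(2s-1)\,\frac{\Gamma\bigl(s-\frac12\bigr)\Gamma(2-2s)}{\Gamma\bigl(\frac32-s\bigr)}.\]
This is finite and nonzero at some point $s=\frac34+it_0$. Let $h\geq0$ be a nonzero smooth function supported close to $t_0$, and put
\[\Theta=\int_\RR h(t)\,\cE\bigl(\,\cdot\,,\tfrac34+it\bigr)\,dt.\]
This is a smooth $K$-invariant vector of $L^2(\Gamma\bs G)$, and $y^{-1}\Theta_I(y)$ has a finite nonzero limit. Hence $c(\Theta)=0$ and $L(\Theta)\neq0$.

Lemma~\ref{dense} now provides $\Phi=|\phi_{F,W}|^2$ with $L(\Phi)\neq0$. Whether or not $c(\Phi)$ vanishes, $y^{-1}\Phi_I(y)$ does not tend to zero. By (\ref{key}), this proves Theorem~\ref{Th3}.\qed

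\section{Bounds from a differential equation}\label{ode}

In this section we prove Lemma~\ref{nolog}. We use the differential equation furnished by the centre of $\cU(\mathfrak g)$. This method goes back to Harish-Chandra, and it was applied to horospheres in \cite{E1}. We may assume that $S_b(v)=S_b(w)=1$ and $\eta<1$. Put
\[f(t)=e^t\langle\pi(a(e^{-t}))v,w\rangle,\qquad t\geq0.\]

Let $\mathfrak u$ be the Lie algebra of $U$, and let $E=\frac12\diag(I,-I)$ be the generator of $a(y)$. The coefficients of the polynomial
\[\prod_{\pm,\pm}\left(E-\frac{3\pm\nu_1\pm\nu_2}{2}\right)\]
are invariant under the Weyl group, so they can be read as central elements of $\cU(\mathfrak g)$. By the Harish-Chandra homomorphism for the Siegel parabolic subgroup, the resulting element lies in $\mathfrak u\,\cU(\mathfrak g)$. For $X\in\mathfrak u$ we have
\[\langle\pi(a(y))Xv',w\rangle=-y\langle\pi(a(y))v',Xw\rangle.\]
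Hence (\ref{dec1}) with $j=1$ gives
\begin{equation}\label{diffeq}
\prod_{\gamma}\left(\frac{d}{dt}+\gamma\right)f(t)\ll(1+t)e^{-t},\qquad\gamma=\frac{1\pm\nu_1\pm\nu_2}{2}.
\end{equation}
If some of the four factors are omitted, the result is still $O(1+t)$ by (\ref{dec1}). This is uniform in $\nu$. Indeed, the symmetric functions of the roots $\gamma$ are eigenvalues of fixed central elements, so powers of $|\gamma|$ are absorbed by enlarging $b$.

Suppose that $g'+\gamma g=h$, where $g=O(1+t)$ and $h$ is integrable. Then
\[g(t)=\begin{cases}
g(0)e^{-\gamma t}+\int_0^te^{-\gamma(t-x)}h(x)\,dx,&\Re\gamma\geq0;\\[2pt]
-\int_t^\infty e^{\gamma(x-t)}h(x)\,dx,&\Re\gamma<0.
\end{cases}\]
With $\delta=\eta/10$ we draw two conclusions.
\begin{itemize}
\item[(a)] For every $\gamma$ we have $|g(t)|\leq|g(0)|+\int_0^\infty|h|$.
\item[(b)] If $|\Re\gamma|\geq\delta$ and $h\ll e^{-\delta t/2}$, then $g\ll_\delta e^{-\delta t/2}$.
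\end{itemize}
By (b), we can remove from (\ref{diffeq}) all the factors with $|\Re\gamma|\geq\delta$, leaving $O_\delta(e^{-\delta t/2})$ on the right. The roots come in two pairs $\{\gamma,1-\gamma\}$, so at most two factors remain. If none remains, $f$ is bounded. If one remains, $f$ is bounded by (a).

Suppose that two roots $\gamma_1,\gamma_2$ remain. By (a), both $f'+\gamma_1f$ and $f'+\gamma_2f$ are $O_\delta(1)$. Their difference shows that $f\ll_\delta1$, unless $|\gamma_1-\gamma_2|<\delta$. Since $\pi$ is unitary, the four roots are permuted by complex conjugation. Thus $\gamma_1$ and $\gamma_2$ are real or conjugate to each other, and in the exceptional case $|\gamma_1|,|\gamma_2|<2\delta$. They belong to different pairs, so for a suitable representative of $\nu$ they equal $(1\pm\nu_1-\nu_2)/2$. It follows that $|\nu_1|$ and $|\nu_2-1|$ are less than $4\delta$, which is excluded in part (1).

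Finally, if $\nu=(0,1)$, the roots are $0,0,1,1$. Then (b) gives $f''\ll e^{-t/4}$, and two integrations yield $f(t)=ct+O(1)$ with $c=\lim_{t\to\infty}f'(t)\ll1$. This is part (2).\qed

\end{document}
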